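\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\I}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bH}{\mathbf H}
\newcommand{\bb}{\bm b}
\newcommand{\be}{\bm e}
\newcommand{\bs}{\bm\beta^\star}
\newcommand{\eps}{\bm\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bPhi}{\bar\Phi}
\newcommand{\mc}{\mathcal}
\newcommand{\T}{\top}

\begin{document}

\title{Sharp sample size thresholds\\ for Gaussian graphical model selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

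\begin{abstract}
We study the number of observations needed to recover a Gaussian graphical model with $p$ nodes, maximum degree $d$ and edge strengths at least $\kappa$, with no assumption on the condition number. The published upper bound has order $d\kappa^{-2}\log p$ and does not match the lower bound. We prove that recovery has a sharp threshold at $\kappa^{-2}\{2\sqrt{\log p}+\sqrt{2\log(pd)}\}^2$ observations when $d\kappa^2\to0$ and $d\kappa\le p^{1/400}$. When $d\kappa^2$ instead grows like a power of $d$, we show that the minimax sample size has order $d\log p/\log d$. For a single neighborhood with $d\le\sqrt p$, we find the order for every $\kappa\le1/2$. The proofs compare candidate neighborhoods two at a time, inside their union.
\end{abstract}

\section{Introduction}

Consider the Gaussian graphical model
\begin{equation}\label{ggm}
\X\in\mathbb R^{n\times p}\text{ has independent }\mc N(\bm0,\Sigma)\text{ rows},\qquad \Theta=\Sigma^{-1}.
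\end{equation}
Its graph joins $i\ne j$ when $\Theta_{ij}\ne0$. The strength of this edge is $|\rho_{ij}|$, where $\rho_{ij}=\Theta_{ij}/\sqrt{\Theta_{ii}\Theta_{jj}}$. Let $\mc G(p,d,\kappa)$ be the class of positive definite matrices $\Theta$ whose graph has maximum degree at most $d$ and whose edges all have strength at least $\kappa$. Members of this class can be arbitrarily ill-conditioned. We are interested in the smallest sample size $n_\star=n_\star(p,d,\kappa)$ at which some estimator returns the graph with probability at least $3/4$ for every member.

Guarantees for the popular $\ell_1$ methods need incoherence or eigenvalue conditions \citep{mb,rwry}. Under a bounded spectrum, the entrywise error bounds of \citet{ren} give recovery from order $(\kappa^{-2}+d/\kappa)\log p$ observations.

Much less is known for the whole class. \citet{wwr} proved a lower bound which, for $\kappa\le1/2$ and $d\le\sqrt p$, is at least of order $\{\kappa^{-2}+d/\log(e+d)\}\log p$. \citet{mvl} showed that order $d\kappa^{-2}\log p$ observations suffice. \citet{kkmm} pointed out that these bounds do not match and left open which one is loose. They closed the gap for attractive models. For general models, $d\kappa^{-2}\log p$ is still the bound quoted in recent work \citep{swmm}. Exact constants are known for variable selection in the sequence model and for weakly correlated regression designs \citep{jj,bnst}. To our knowledge, none is known for $n_\star$.

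The difficulty is that two graphs can differ in many edges while their distributions stay close \citep{jl}. A wrong neighborhood may thus fit almost as well as the true one, and there are about $p^d$ wrong neighborhoods.

Our starting point is the analysis of spike-and-slab regression by \citet{js}. They test a candidate model $\xi$ by least squares in the \emph{united} model $\xi\cup\xi_\star$, where $\xi_\star$ is the truth. As a result, only united Gram matrices matter, and the spike need not be a point mass. We turn this proof device into an estimator, in which every pair of candidates is compared inside its union. We replace their smallest united eigenvalue by the diagonal of an inverse Gram matrix, which does not involve the condition number. We also replace the count of all models by a prior that charges each model according to its distance from the truth.

First, we locate the threshold for weak edges. If $d\kappa^2\to0$ and $d\kappa\le p^{1/400}$, then
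\[
n_\star=(1+o(1))\,\kappa^{-2}\big\{2\sqrt{\log p}+\sqrt{2\log(pd)}\big\}^2,
\]
and the best worst-case success probability jumps from $0$ to $1$ at this point. Second, we prove an upper bound for all parameters. It matches the lower bound up to a constant unless $d\kappa^2$ tends to infinity more slowly than every power of $d$. For strong edges the answer is $d\log p/\log d$, so recovery is possible below the $d\log(p/d)$ observations needed for restricted isometry. Finally, we determine the order of the sample size for one neighborhood, with no exceptional range of $\kappa$.

Several ingredients have precedents. Estimation by pairwise tests is developed by \citet{birge}. The tournament of \citet{gta} uses the beta-min constraint in its comparisons, and has guarantees in terms of eigenvalues. \citet{mvl} regress on unions of candidate neighborhoods, and we use their estimate of the conditional variances. Our last step builds on the bivariate regression of \citet{ren}. Lemma~\ref{lem:prior} is a weighted form of the Gaussian shift proof of the dual Sudakov inequality \citep[Section 3.3]{lt}.

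Section~\ref{sec:tour} defines the tournament. Section~\ref{sec:sharp} states the sharp threshold, and Section~\ref{sec:rates} the minimax rates. Section~\ref{sec:proofs} derives the theorems from lemmas that are proved in the appendix. Section~\ref{sec:disc} lists what remains open.

\subsubsection*{Notation}
Throughout, $p\ge3$, $1\le d<p$ and $0<\kappa\le1/2$. We put $L=\log p$ and write $N_i$ for the neighborhood of node $i$. For a matrix $\X$, we write $\X_j$ for a column, $\X_\xi$ for the columns in $\xi$, and $\X_{-i}$ for all columns but the $i$-th. The projection onto the span of the columns in $\xi$ is $\bP_\xi$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\bb\|_\Gamma^2=\bb^\T\Gamma\bb$. The standard normal upper tail is $\bPhi$. The letters $c,C$ denote positive absolute constants. Limits are taken as $p\to\infty$, with $d$ and $\kappa$ depending on $p$. All $o(\cdot)$ terms are uniform over $\Theta$ and over the nodes.

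\section{A Tournament of United Models}\label{sec:tour}

We begin with the regression
\[
\Y=\Z\bs+\sigma\eps,\qquad \eps\sim\mc N(\bm0,\I_m),
\]
where $\Z$ is deterministic and has at most $p$ columns. A \emph{model} is a set of at most $d$ columns. The support $\xi_\star$ of $\bs$ is assumed to be a model. Fix thresholds $t_j>0$ and a width $\alpha\in(0,1/8]$.

\begin{definition}[Tournament]\label{def:tour}
For models $\xi$ and $\gamma$, let $\mc R(\xi\mid\gamma)$ be the set of vectors $\bb$ with
\[
|b_j|\ge(1-\alpha)t_j\ \ (j\in\xi),\qquad |b_j|\le\alpha t_j\ \ (j\in\gamma\setminus\xi),\qquad b_j=0\ \ (j\notin\xi\cup\gamma).
\]
The loss of $\xi$ against $\gamma$ is
\[
\ell(\xi\mid\gamma)=\inf_{\bb\in\mc R(\xi\mid\gamma)}\|\bP_{\xi\cup\gamma}\Y-\Z\bb\|.
\]
For $\lambda\ge0$, the list $\mc L(\lambda)$ consists of the models $\xi$ with $\ell(\xi\mid\gamma)\le\ell(\gamma\mid\xi)+\lambda$ for every model $\gamma$.
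\end{definition}

Thus a model uses a slab on its own coordinates and a spike of positive width on those of its opponent. The width absorbs the typical noise of least squares in the united model.

\begin{assumption}[On Design and Signal]\label{asm}
There are a positive definite matrix $\Gamma$ and a number $z>0$ such that:
\begin{enumerate}[label=(\alph*)]
\item $\|\Z\bb\|\ge\|\bb\|_\Gamma$ for every $2d$-sparse $\bb$;
\item $t_j\ge z\sigma\sqrt{(\Gamma^{-1})_{jj}}$ for every $j$;
\item $|\beta^\star_j|\ge t_j$ for every $j\in\xi_\star$.
\end{enumerate}
\end{assumption}

The tournament does not use $\Gamma$, and no eigenvalue of $\Gamma$ is restricted.

\begin{theorem}[Selection and Short Lists]\label{thm:tour}
Suppose Assumption~\ref{asm} holds. Let $2\le\tau\le\alpha z$ and
\[
\eta=2d\exp\Big(-\frac{2\alpha^2z^2}{\tau^2}\Big)+p\exp\Big(-\frac{(1-4\alpha)^2z^2}{2\tau^2}\Big).
\]
\begin{enumerate}[label=(\alph*)]
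\item If $\eta\le1/2$, then $\mc L(0)=\{\xi_\star\}$ with probability at least $1-\eta$.
\item Let $\tau>2$, $u\ge4\sqrt\eta$ and $4\sigma u\le\lambda\le6\sigma u$. There is a family $\mc F$ of models, which depends on neither $\Z$ nor $\eps$, such that
\[
|\mc F|\le1\Big/\bPhi\Big(u+\frac{10u}{\tau-2}\Big),\qquad
\PP\big(\xi_\star\in\mc L(\lambda)\subseteq\mc F\big)\ge1-e^{-u^2/2}.
\]
\end{enumerate}
\end{theorem}

In the model \eqref{ggm}, the \emph{tournament at node $i$} takes $\Y=\X_i$ and $\Z=\X_{-i}$ from a main sample of size $m$. Its thresholds come from an independent preliminary sample $\X'$ of size $m'$. With $\bP'_\xi$ the projections for that sample, set
\begin{equation}\label{thresholds}
\widehat V_j=\frac1{m'}\min_{|\xi|\le d,\ j\notin\xi}\|(\I-\bP'_\xi)\X'_j\|^2,\qquad
t_j^2=\frac{a_1}{a_2}\,\kappa^2\,\frac{\widehat V_i}{\widehat V_j}.
\end{equation}
The numbers $0<a_1\le1\le a_2$ are specified in the proofs.

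\section{Sharp Threshold}\label{sec:sharp}

Put
\[
B=2\sqrt{\log p}+\sqrt{2\log(pd)}.
\]
The two terms are the sizes of the largest of about $p^2$ and of about $pd$ standard normal variables. They correspond to the most misleading non-edge and the most misleading edge.

To reach this constant, we use the tournament only to produce a list $\mc L_i$ at each node. For $U\subseteq\{1,\dots,p\}\setminus\{i,j\}$, let $T_{ij}(U)$ be the absolute cosine of the angle between $(\I-\bP_U)\X_i$ and $(\I-\bP_U)\X_j$. Define
\begin{equation}\label{minmax}
\mc L_{ij}=\big\{(\xi\cup\gamma)\setminus\{i,j\}:\xi\in\mc L_i,\ \gamma\in\mc L_j\big\},\qquad
\widehat T_{ij}=\min_{A\in\mc L_{ij}}\ \max_{A'\in\mc L_{ij}}T_{ij}(A\cup A'),
\end{equation}
with $\widehat T_{ij}=0$ if a list is empty. The estimated graph is obtained by thresholding $\widehat T_{ij}$.

\begin{theorem}[Sharp Threshold]\label{thm:sharp}
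Let $p\to\infty$ and $d\kappa^2\to0$, and fix $\epsilon>0$.
\begin{enumerate}[label=(\alph*)]
\item If $n\ge(1+\epsilon)B^2/\kappa^2$ and $d\kappa\le p^{1/400}$, then some estimator returns the graph with probability tending to one, uniformly over $\mc G(p,d,\kappa)$.
\item If $n\le(1-\epsilon)B^2/\kappa^2$, then the worst-case success probability of every estimator over $\mc G(p,d,\kappa)$ tends to zero.
\end{enumerate}
In particular, $n_\star=(1+o(1))B^2/\kappa^2$ when $d\kappa\le p^{1/400}$.
\end{theorem}

Given $d\kappa^2\to0$, the condition $d\kappa\le p^{1/400}$ holds eventually whenever $d\le p^{1/200}$. It also holds for every $d$ when $\kappa\le1/d$. The matrices used for part (b) have condition number tending to one. Hence ill-conditioning costs nothing in this regime, even in the constant.

\begin{example}[Subpolynomial Degree]
If $d=p^{o(1)}$ and $d\kappa^2\to0$, then $n_\star=(6+4\sqrt2+o(1))\kappa^{-2}\log p$. To first order, every such degree is as hard as $d=1$.
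\end{example}

\section{Minimax Rates}\label{sec:rates}

The next theorem holds for all values of the parameters.

\begin{theorem}[Whole Graph]\label{thm:graph}
We have
\[
c\Big\{\frac1{\kappa^2}+\frac d{\log(e+d)}\Big\}\log p\ \le\ n_\star\ \le\ C\Big\{\frac1{\kappa^2}+\frac d{\log(e+d\kappa^2)}\Big\}\log p.
\]
For $\delta\in(0,1/4]$, error probability $\delta$ is achieved with $\log(p/\delta)$ in place of $\log p$ in the upper bound.
\end{theorem}

For $d\le\sqrt p$ the lower bound is due to \citet{wwr}. The two sides agree up to a constant if $d\kappa^2$ is bounded, or if $d\kappa^2$ is at least a fixed power of $d$.

\begin{example}[Polynomial Edge Strength]
Let $\kappa=d^{-a}/2$ with $a\ge0$ fixed. Then $n_\star\asymp\kappa^{-2}\log p$ for $a\ge1/2$, and $n_\star\asymp d\log p/\log(e+d)$ for $a<1/2$. If $a<1/2$ and $p$ is polynomial in $d$, then $n_\star\asymp d$, with no logarithmic factor.
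\end{example}

Now suppose that only $N_1$ is wanted. Keep the degree bound at all nodes, but require strength at least $\kappa$ only for the edges at node $1$. Let $n_\star^{\rm loc}$ be the smallest sample size at which $N_1$ can be recovered with probability at least $3/4$ throughout this larger class.

\begin{theorem}[One Neighborhood]\label{thm:loc}
If $d\le\sqrt p$, then, up to absolute constants,
\[
n_\star^{\rm loc}\asymp\Big\{\frac1{\kappa^2}+\frac d{\log(e+d\kappa^2)}\Big\}\log p.
\]
\end{theorem}

\section{Proofs of Theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:tour}}

For a model $\xi$, let $U=\xi\cup\xi_\star$. Define two sets of vectors supported on $U$:
\begin{align*}
\mc Q_\xi&=\{\be:|e_j|\le\alpha t_j\text{ for }j\in U\},\\
\mc C_\xi&=\{\bm x:|x_j|\ge(1-2\alpha)t_j\text{ for }j\in\xi,\ \ |x_j|\le2\alpha t_j\text{ for }j\in U\setminus\xi\}.
\end{align*}
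The separation of $\xi$ from the truth, and the noise that the spike does not absorb, are measured by
\[
D_\xi=\min_{\bm x\in\mc C_\xi}\|\bm x-\bs\|_\Gamma/\sigma,\qquad
W_\xi=\min_{\be\in\mc Q_\xi}\|\bP_U\eps-\Z\be/\sigma\|.
\]
Assumption~\ref{asm}(c) gives $\bs\in\mc C_\xi$ exactly when $\xi=\xi_\star$. Hence $D_{\xi_\star}=0$, and $D_\xi>0$ otherwise. Let $v=0$ if $\eta\le1/2$, and $v=2\sqrt\eta$ otherwise.

\begin{lemma}\label{lem:duel}
For every model $\xi$,
\[
\ell(\xi_\star\mid\xi)-\ell(\xi\mid\xi_\star)\le\sigma(2W_\xi-D_\xi),\qquad
\PP(W_\xi\ge w+v)\le\bPhi(w)\quad(w>0).
\]
\end{lemma}

\begin{lemma}\label{lem:prior}
There is a probability distribution $\pi$ on sets of columns with $\pi(\xi_\star)\ge1-\eta$ and $\pi(\xi)\ge\bPhi(D_\xi/\tau+v)$ for every model $\xi$.
\end{lemma}

For part (a) we have $v=0$. Since $\tau\ge2$, the lemmas give
\[
\sum_{\xi\ne\xi_\star}\PP(W_\xi\ge D_\xi/2)\le\sum_{\xi\ne\xi_\star}\bPhi(D_\xi/\tau)\le1-\pi(\xi_\star)\le\eta.
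\]
If none of these events occurs, then $\ell(\xi_\star\mid\xi)<\ell(\xi\mid\xi_\star)$ for all $\xi\ne\xi_\star$. This means $\mc L(0)=\{\xi_\star\}$.

For part (b) we have $u\ge2v$. By the lemmas and Lemma~\ref{lem:gauss}(d),
\[
\PP(W_\xi\ge D_\xi/\tau+2u)\le\bPhi(D_\xi/\tau+v+u)\le e^{-u^2/2}\pi(\xi).
\]
Summing over $\xi$, with probability at least $1-e^{-u^2/2}$ every model satisfies
\[
\ell(\xi_\star\mid\xi)-\ell(\xi\mid\xi_\star)\le\sigma\{4u-(1-2/\tau)D_\xi\}.
\]
The right side is at most $\lambda$, so $\xi_\star\in\mc L(\lambda)$. If $\xi\in\mc L(\lambda)$, the left side is at least $-\lambda\ge-6\sigma u$. Therefore $\xi$ belongs to
\[
\mc F=\{\xi:D_\xi/\tau\le10u/(\tau-2)\}.
\]
This family involves neither $\Z$ nor $\eps$. Each member has $\pi(\xi)\ge\bPhi(u+10u/(\tau-2))$, which bounds $|\mc F|$.\qed

\subsection{Proof of Theorem \ref{thm:sharp}(a)}

For a sample $\X$ of size $m$, let $\mc E(a_1,a_2)$ be the event that
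\[
\|\X\bb\|^2\ge a_1m\|\bb\|_\Sigma^2\ \text{ for all $2d$-sparse }\bb,\qquad
\|\X\Theta_j\|^2\le a_2m\Theta_{jj}\ \text{ for all }j.
\]

\begin{lemma}\label{lem:events}
\begin{enumerate}[label=(\alph*)]
\item If $dL/m\to0$ and $a_1<1<a_2$ are fixed, then $\PP(\mc E(a_1,a_2))\to1$.
\item If $m\ge4d$ and $R=4e^2\exp\{8d\log(9p)/m\}$, then $\PP(\mc E(1/R,3))\ge1-(p+1)e^{-m/4}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:node}
Suppose that all degrees are at most $d$, and that the edges at node $i$ have strength at least $\kappa$. Condition on a preliminary sample in $\mc E(a_1,a_2)$. Then $a_1\le\Theta_{jj}\widehat V_j\le a_2$ for all $j$. Condition further on a value of $\X_{-i}$ that satisfies the first inequality in $\mc E(a_1,a_2)$. Then the tournament at node $i$ satisfies Assumption~\ref{asm} with
\[
\xi_\star=N_i,\qquad\sigma^2=1/\Theta_{ii},\qquad\Gamma=a_1m\Sigma_{-i,-i},\qquad z^2=a_1^3a_2^{-2}m\kappa^2.
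\]
\end{lemma}

Write $N_{ij}=(N_i\cup N_j)\setminus\{i,j\}$.

\begin{lemma}\label{lem:partial}
Let $\Theta\in\mc G(p,d,\kappa)$. Suppose that $d\kappa^2\to0$, $m\kappa^2\asymp L$, $h\ge L$ and $\sqrt{dh}+h=o(m\kappa)$. For each pair $i<j$, fix a non-random family of at most $e^h$ sets $U$ with $N_{ij}\subseteq U\subseteq\{1,\dots,p\}\setminus\{i,j\}$ and $|U|\le4d$. With probability tending to one, for all pairs and all $U$ in these families,
\begin{align*}
\sqrt m\,T_{ij}(U)&\le2\sqrt L+o(\sqrt L)&&\text{if }\Theta_{ij}=0,\\
\sqrt m\,T_{ij}(U)&\ge\kappa\sqrt m-\sqrt{2\log(pd)}-o(\sqrt L)&&\text{if }\Theta_{ij}\ne0.
\end{align*}
\end{lemma}

Take $m=\lceil(1+\epsilon)^2B^2/\kappa^2\rceil$ and $m'=\lceil\epsilon m\rceil$. Since $\epsilon$ is arbitrary, it suffices to succeed with $m+m'$ observations. Set
\[
a_1=1-10^{-4},\quad a_2=1+10^{-4},\quad\alpha=1/30,\quad\tau=2.05,\quad u^2=16(2dp^{-0.006}+L).
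\]
Let $\mc L_i$ be the list at node $i$ with $\lambda=5u\widehat V_i^{1/2}$.

Since $dL/m\to0$ and $dL/m'\to0$, both samples lie in $\mc E(a_1,a_2)$ with probability tending to one. Condition on such a preliminary sample. We have $m\kappa^2\ge(2+\sqrt2)^2L$, so Lemma~\ref{lem:node} allows $z^2=11.6L$. For this value,
\[
\frac{2\alpha^2z^2}{\tau^2}>0.006L,\qquad\frac{(1-4\alpha)^2z^2}{2\tau^2}>1.03L.
\]
Thus $\eta\le2dp^{-0.006}+1$ and $u\ge4\sqrt\eta$. Also $4\sigma u\le\lambda\le6\sigma u$, and $\tau\le\alpha z$ for large $p$.

Apply Theorem~\ref{thm:tour}(b) conditionally on $\X_{-i}$, and take a union bound over $i$, using $e^{-u^2/2}\le p^{-8}$. With probability tending to one,
\[
N_i\in\mc L_i\subseteq\mc F_i\quad\text{for all }i.
\]
Here $\log|\mc F_i|\le Cu^2$, and $\mc F_i$ does not depend on the main sample.

On this event $N_{ij}\in\mc L_{ij}$. Choosing $A'=N_{ij}$ or $A=N_{ij}$ in \eqref{minmax} gives
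\[
\min_{A\in\mc L_{ij}}T_{ij}(A\cup N_{ij})\le\widehat T_{ij}\le\max_{A\in\mc L_{ij}}T_{ij}(A\cup N_{ij}).
\]
All sets in this display have the form $(\xi\cup\gamma\cup N_{ij})\setminus\{i,j\}$ with $\xi\in\mc F_i$ and $\gamma\in\mc F_j$. There are at most $e^h$ of them, with $h=Cu^2\ge L$. Moreover,
\[
\kappa(\sqrt{dh}+h)\le C\big(d\kappa p^{-0.003}+\sqrt{d\kappa^2L}+\kappa L\big)=o(L),
\]
because $d\kappa\le p^{0.0025}$ and $d\kappa^2\to0$. Since $m\kappa^2\asymp L$, Lemma~\ref{lem:partial} applies.

Hence $\sqrt m\,\widehat T_{ij}\le2\sqrt L+o(\sqrt L)$ for all non-edges, and $\sqrt m\,\widehat T_{ij}\ge2\sqrt L+\epsilon B-o(\sqrt L)$ for all edges. Declaring an edge when $\sqrt m\,\widehat T_{ij}>2\sqrt L+\epsilon B/2$ returns the graph.\qed

\subsection{Proof of Theorem \ref{thm:sharp}(b)}

An estimator may discard observations. It therefore suffices to treat $n=\lfloor(1-\epsilon)^2B^2/\kappa^2\rfloor$ with $\epsilon\le1/10$. Put
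\[
y=\kappa\sqrt n,\qquad q=\lfloor p/2\rfloor,\qquad d'=\max\{1,\lfloor d/L\rfloor\},\qquad k=\lfloor qd'/2\rfloor.
\]
Fix disjoint sets $I,J$ of $q$ nodes each. Let $\mc H_k$ be the set of matrices $\bH\in\{0,\pm1\}^{I\times J}$ with $k$ nonzero entries and at most $d'$ of them in each row and column. Define $\mc H_{k+1}$ in the same way.

To $\bH$ we attach the matrix $\Theta$ with unit diagonal, blocks $\Theta_{IJ}=\Theta_{JI}^\T=\kappa\bH$, and zeros elsewhere. When $\Theta$ is positive definite, $\PP_\bH$ denotes the law of the sample. Call $\bH\in\mc H_k$ \emph{regular} if $\|\bH\|\le2\sqrt d$. For regular $\bH$ we have $\|\Theta-\I\|=o(1)$, so $\Theta\in\mc G(p,d,\kappa)$ for large $p$.

A pair $(i,j)$ is \emph{free} if $H_{ij}=0$ and changing this entry to $-1$ gives a member $\bH^{ij}$ of $\mc H_{k+1}$. For regular $\bH$ and large $p$, the matrix attached to $\bH^{ij}$ is also positive definite.

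\begin{lemma}\label{lem:lr}
At least half of the members of $\mc H_k$ are regular. There is a sequence $\Lambda=2y\sqrt L-y^2/2-o(L)$ such that, uniformly over regular $\bH$,
\[
\PP_\bH\Big(\max_{(i,j)\text{ free}}\log\frac{d\PP_{\bH^{ij}}}{d\PP_\bH}\ge\Lambda\Big)\to1.
\]
\end{lemma}

Let an estimator have worst-case success probability $s$, and let $E_\bH$ be the event that it returns the graph of $\bH$. For regular $\bH$, Lemma~\ref{lem:lr} and a change of measure give
\[
\sum_{(i,j)\text{ free}}\PP_{\bH^{ij}}(E_\bH)\ge e^\Lambda(s-o(1)).
\]
Sum this over regular $\bH$. A fixed member of $\mc H_{k+1}$ arises from matrices $\bH$ with distinct graphs, and their events $E_\bH$ are disjoint. The summed left side is thus at most $|\mc H_{k+1}|$.

Counting deletions of one entry gives $(k+1)|\mc H_{k+1}|\le2q^2|\mc H_k|$. Since $k+1\ge qd'/2$ and $d'\ge d/(2L)$, we obtain
\[
s-o(1)\le8L\,(p/d)\,e^{-\Lambda}.
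\]
For large $p$ we have $0\le y-2\sqrt L\le\sqrt{2\log(pd)}-\epsilon\sqrt L$. Therefore
\[
\Lambda-\log(p/d)=\log(pd)-\tfrac12(y-2\sqrt L)^2-o(L)\ge\epsilon L-o(L),
\]
and $s\to0$.\qed

\subsection{Proofs of Theorems \ref{thm:graph} and \ref{thm:loc}}

\emph{Upper bounds.} Put $K=d\kappa^2$, and take
\[
m=m'\ge C_0\{\kappa^{-2}+d/\log(e+K)\}\log(p/\delta)
\]
with $C_0$ a large absolute constant. Then $m\ge48d\log(9p)/\log(e+K)\ge48d$. The number $R$ of Lemma~\ref{lem:events}(b) therefore satisfies $R^3\le64e^6\sqrt{e+K}$.

Run the tournament at each node with $a_1=1/R$, $a_2=3$, $\alpha=1/8$ and $\lambda=0$. Since $\log(e+K)\le\sqrt{e+K}$, we have $1+K/\log(e+K)\ge\sqrt{e+K}/e$. Lemma~\ref{lem:node} then gives
\[
z^2=\frac{m\kappa^2}{9R^3}\ge cC_0\log(p/\delta).
\]
With $\tau=2$ and $C_0$ large, we get $\alpha z\ge2$ and $\eta\le3pe^{-z^2/128}\le\delta/(2p)$. By Lemma~\ref{lem:events}(b) and Theorem~\ref{thm:tour}(a), the probability that some list differs from $\{N_i\}$ is at most
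\[
2(p+1)e^{-m/4}+\delta/2\le\delta.
\]
The argument at node $i$ uses the strengths only of the edges at $i$. It therefore bounds $n_\star^{\rm loc}$ as well.

\medskip
\emph{Lower bounds.} We use Fano's inequality (Lemma~\ref{lem:misc}(c)) with families like those of \citet{wwr}.

First take the identity and the $p-1$ unit-diagonal matrices whose only edge is $\Theta_{1j}=\kappa$. Their divergences from $\mc N(\bm0,\I)$ are at most $\kappa^2/(1-\kappa^2)$. Hence both $n_\star$ and $n_\star^{\rm loc}$ are at least $c\kappa^{-2}L$.

Next let $d\le\sqrt p$ and $\theta\le1$. Take the identity and the matrices $\I+\bm a\bm a^\T$, where $a_1=1$, $a_j=\theta$ on a $d$-subset of $\{2,\dots,p\}$, and $a_j=0$ elsewhere. There are $1+\binom{p-1}d\ge\max\{3,p^{d/8}\}$ of them. Their divergences from $\mc N(\bm0,\I)$ are at most $\frac12\log(2+d\theta^2)$.

For $\theta=1$ every edge has strength $1/2$, so $n_\star\ge cdL/\log(e+d)$. For $\theta=2\kappa$ the edges at node $1$ have strength $\theta/\sqrt{2(1+\theta^2)}\ge\kappa$, so $n_\star^{\rm loc}\ge cdL/\log(e+d\kappa^2)$.

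Finally, if $d>\sqrt p$, then $dL/\log(e+d)\le2d$, and the next lemma completes the proof.\qed

\begin{lemma}\label{lem:wishart}
$n_\star\ge(d+1)/7$.
\end{lemma}

\section{Discussion}\label{sec:disc}

We have found the exact threshold for weak edges and the minimax order for strong edges. In particular, of the two published bounds, the upper one is loose. Three questions are not settled here.

When $1\ll d\kappa^2\le d^{o(1)}$, the bounds in Theorem~\ref{thm:graph} differ by a factor that can reach order $\log d/\log\log d$. By Theorem~\ref{thm:loc}, the upper bound cannot be improved for $d\le\sqrt p$ by an argument that uses the edge strengths only at the node being recovered. Next, we do not know whether the condition $d\kappa\le p^{1/400}$ is needed in Theorem~\ref{thm:sharp}(a), and we have not optimized its exponent. Lastly, our estimators use $d$ and $\kappa$ and search over $p^{O(d)}$ models, like that of \citet{mvl}. We make no claim about faster algorithms.

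\appendix
\section*{Appendix}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proofs of Technical Lemmas}

We use the following consequence of Lemma~\ref{lem:gauss}(a). Suppose that a centered Gaussian vector satisfies $\PP(|G_j|\ge s_j)\le q_j\le1/2$, with $\sum_jq_j\le\eta$. Then
\begin{equation}\label{box}
\PP(|G_j|<s_j\text{ for all }j)\ge\max\{1-\eta,\ e^{-2\eta}\}\ge\bPhi(v).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:duel}]
Let $\be\in\mc Q_\xi$ attain $W_\xi$, and note that $\bP_U\Y=\Z\bs+\sigma\bP_U\eps$. Since $\bs+\be\in\mc R(\xi_\star\mid\xi)$, we have $\ell(\xi_\star\mid\xi)\le\sigma W_\xi$. If $\bb\in\mc R(\xi\mid\xi_\star)$, then $\bb-\be\in\mc C_\xi$. Assumption~\ref{asm}(a) gives
\[
\|\bP_U\Y-\Z\bb\|\ge\|\Z(\bb-\be-\bs)\|-\sigma W_\xi\ge\sigma(D_\xi-W_\xi).
\]
This proves the first claim.

By Assumption~\ref{asm}(a) and the Schur complement formula,
\[
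(\Z_U^\T\Z_U)^{-1}\preceq(\Gamma_{UU})^{-1}\preceq(\Gamma^{-1})_{UU}
\]
in the semidefinite order. So the coordinates of $\bm G=\sigma(\Z_U^\T\Z_U)^{-1}\Z_U^\T\eps$ have standard deviations at most $t_j/z$. Since $2\le\tau\le\alpha z$,
\[
\PP(|G_j|\ge\alpha t_j)\le e^{-\alpha^2z^2/2}\le e^{-2\alpha^2z^2/\tau^2}\le1/2.
\]
By \eqref{box}, the set $A=\{\eps:|G_j|\le\alpha t_j\text{ for all }j\in U\}$ has probability at least $\bPhi(v)$. The variable $W_\xi$ is the distance from $\eps$ to $A$, so Lemma~\ref{lem:gauss}(b) gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:prior}]
Let $\bm G\sim\mc N(\bm0,\tau^2\sigma^2\Gamma^{-1})$. Its coordinates have standard deviations at most $\tau t_j/z$. Define
\[
S(\bm x)=\{j:|x_j|>(1-4\alpha)t_j\},\qquad\pi(\xi)=\PP\big(S(\bs+\bm G)=\xi\big).
\]
Let $\bm x\in\mc C_\xi$. Since $\alpha\le1/8$, we have $S(\bm x+\bm G)=\xi$ whenever
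\[
|G_j|<2\alpha t_j\ \ (j\in U),\qquad|G_j|<(1-4\alpha)t_j\ \ (j\notin U).
\]
Each of these inequalities fails with probability at most $1/2$, and the failure probabilities sum to at most $\eta$. By \eqref{box},
\[
\PP\big(S(\bm x+\bm G)=\xi\big)\ge\max\{1-\eta,\bPhi(v)\}.
\]
Taking $\xi=\xi_\star$ and $\bm x=\bs$ gives $\pi(\xi_\star)\ge1-\eta$. For general $\xi$, let $\bm x$ attain $D_\xi$. After $\bm G$ is standardized, the shift from $\bm x$ to $\bs$ has length $D_\xi/\tau$. Lemma~\ref{lem:gauss}(c) then gives $\pi(\xi)\ge\bPhi(D_\xi/\tau+v)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:events}]
Each $\|\X\Theta_j\|^2/\Theta_{jj}$ has law $\chi^2_m$. By Lemma~\ref{lem:quad}(a), the second condition in $\mc E$ fails with probability $o(1)$ in case (a), and at most $pe^{-m/4}$ in case (b).

Let $r=\min\{2d,p\}$. There are at most $p^{2d}$ sets $U$ of size $r$. For each, $\mathbf G=\X_U\Sigma_{UU}^{-1/2}$ is a standard Gaussian $m\times r$ matrix. The first condition in $\mc E$ says that $\lambda_{\min}(\mathbf G^\T\mathbf G)\ge a_1m$ for every $U$. In case (a), this follows from Lemma~\ref{lem:quad}(c) with $x=\sqrt{6dL}$ and a union bound.

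In case (b), take a $1/4$-net of the unit sphere in $\mathbb R^r$ with at most $9^r$ points. If $\lambda_{\min}(\mathbf G^\T\mathbf G)<m/R$, then some point $\bm w$ of the net has $\bm w^\T(\mathbf G^\T\mathbf G)^{-1}\bm w>R/(2m)$. The reciprocal of this quadratic form is $\chi^2_\nu$ with $\nu=m-r+1\ge m/2$. By Lemma~\ref{lem:quad}(a),
\[
\PP(\chi^2_\nu<2m/R)\le(4e/R)^{\nu/2}\le(4e/R)^{m/4}.
\]
The total failure probability is at most $(9p)^{2d}(4e/R)^{m/4}=e^{-m/4}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:node}]
Every residual in \eqref{thresholds} equals $\X'\bb$ for a $(d+1)$-sparse $\bb$ with $b_j=1$. The Cauchy--Schwarz inequality gives $\|\bb\|^2_\Sigma\ge1/\Theta_{jj}$, so $\widehat V_j\ge a_1/\Theta_{jj}$. The choice $\bb=\Theta_j/\Theta_{jj}$ gives $\widehat V_j\le a_2/\Theta_{jj}$. Consequently,
\[
(a_1/a_2)^2\kappa^2\,\Theta_{jj}/\Theta_{ii}\ \le\ t_j^2\ \le\ \kappa^2\,\Theta_{jj}/\Theta_{ii}.
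\]
Given $\X_{-i}$, the column $\X_i$ follows the regression model with $\beta^\star_j=-\Theta_{ij}/\Theta_{ii}$ and $\sigma^2=1/\Theta_{ii}$. The upper bound on $t_j$ gives Assumption~\ref{asm}(c). Part (a) is the hypothesis on $\X_{-i}$. Finally,
\[
\big((\Sigma_{-i,-i})^{-1}\big)_{jj}=\Theta_{jj}-\Theta_{ij}^2/\Theta_{ii}\le\Theta_{jj}.
\]
Thus $\sigma^2(\Gamma^{-1})_{jj}\le\Theta_{jj}/(a_1m\Theta_{ii})$, and the lower bound on $t_j$ gives part (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:partial}]
Fix a pair and write $\rho=\rho_{ij}$. Given the other columns, the means of $\X_i$ and $\X_j$ lie in the span of $\X_{N_{ij}}$. The standardized residuals $\be_i,\be_j$ can be written as
\[
\be_i=-\rho\,\be_j+\sqrt{1-\rho^2}\,\bm g,
\]
where $\be_j$ and $\bm g$ are standard normal vectors, independent of each other and of the other columns.

For $U\supseteq N_{ij}$, $T_{ij}(U)$ is the absolute cosine between $\bm r_i=(\I-\bP_U)\be_i$ and $\bm r_j=(\I-\bP_U)\be_j$. We have
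\begin{equation}\label{inner}
\bm r_i^\T\bm r_j=-\rho\|\bm r_j\|^2+\sqrt{1-\rho^2}\,\big(\zeta_{ij}\|\be_j\|-\bm g^\T\bP_U\be_j\big),\qquad
\zeta_{ij}=\frac{\bm g^\T\be_j}{\|\be_j\|}\sim\mc N(0,1).
\end{equation}
Apply Lemma~\ref{lem:quad}(b) with $x=h+3L$, conditionally on the other columns, and take a union bound over pairs and sets. Since $d+h=o(m)$, with probability tending to one we have, uniformly,
\[
|\bm g^\T\bP_U\be_j|\le C(\sqrt{dh}+h)=o(\sqrt{mL}),\qquad
\|\be_j\|^2,\ \|\bm r_i\|^2,\ \|\bm r_j\|^2=(1+o(1))m.
\]
There are at most $p^2/2$ non-edges and $pd/2$ edges, and $\bPhi(x)\le e^{-x^2/2}/x$. So with probability tending to one, $|\zeta_{ij}|\le2\sqrt L$ for all non-edges and $|\zeta_{ij}|\le\sqrt{2\log(pd)}$ for all edges. Substitute these bounds in \eqref{inner}, and use $|\rho|\ge\kappa$ for edges together with $\kappa\sqrt m\asymp\sqrt L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lr}]
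If $d'=1$, then $\|\bH\|\le1$. Otherwise $d'L\le d$. Given its support, a uniformly chosen $\bH$ has independent signs. Lemma~\ref{lem:misc}(a) then shows that $\|\bH\|>2\sqrt{d'L}$ has probability at most $1/p$. This proves the first claim.

Fix a regular $\bH$, so that $\|\Sigma-\I\|=o(1)$. At most $k/d'\le q/2$ rows, and at most $q/2$ columns, have $d'$ nonzero entries. Hence there are at least $q^2/4-k\ge cp^2$ free pairs. For a free pair, the log likelihood ratio equals
\[
\kappa\X_i^\T\X_j+\frac n2\log\{(1-\kappa\Sigma_{ij})^2-\kappa^2\Sigma_{ii}\Sigma_{jj}\}
=\kappa(\X_i^\T\X_j-n\Sigma_{ij})-(1+o(1))\frac{y^2}2.
\]
Since $y^2\asymp L$, it remains to show that, with probability tending to one,
\begin{equation}\label{maxfree}
\max_{(i,j)\text{ free}}(\X_i^\T\X_j-n\Sigma_{ij})\ge(2-o(1))\sqrt{nL}.
\end{equation}

As $\Theta_{JJ}=\I$, we can write $\X_j=\bm\mu_j+\bm g_j$ for $j\in J$. Here $\bm\mu_j=-\kappa\X_I\bH_j$, and the $\bm g_j$ are independent standard normal vectors, independent of $\X_I$. The entries of $\bm\mu_j$ have variance at most $(1+o(1))\kappa^2d=o(1)$, and $\EE\X_i^\T\bm\mu_j=n\Sigma_{ij}$. Also $L=o(n)$. Lemma~\ref{lem:quad}(b) with $x=3L$ gives, with probability tending to one and uniformly over $i,i'\in I$ and $j\in J$,
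\[
\X_i^\T\bm\mu_j-n\Sigma_{ij}=o(\sqrt{nL}),\qquad\X_i^\T\X_{i'}/n=1\{i=i'\}+o(1).
\]
Given such an $\X_I$, the variables $\X_i^\T\bm g_j/\sqrt n$ are jointly centered Gaussian, with variances $1+o(1)$ and covariances $o(1)$. Lemma~\ref{lem:misc}(b), applied to the free pairs, proves \eqref{maxfree}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:wishart}]
Let $r=d+1$, and suppose that an estimator succeeds with $1\le n<r/7$, so that $r\ge8$. Let $\bm w$ be uniform on the unit sphere of the first $r$ coordinates, and put $\Theta=\I+s\bm w\bm w^\T$. The other coordinates carry no information and are ignored. Write $Q_s$ for the law of the data, averaged over $\bm w$.

If $sw_j^2\ge1$ for all $j\le r$, then the graph is a clique whose edges have strength at least $1/2$. This event has probability tending to one as $s\to\infty$. Under $Q_0$ the graph is empty. Hence $\liminf_{s\to\infty}\mathrm{TV}(Q_s,Q_0)\ge1/2$.

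Let $Q_\infty$ be the law of $\mathbf G(\I-\bm w\bm w^\T)$, where $\mathbf G$ is a standard Gaussian $n\times r$ matrix. Let $\mathbf G'$ be an independent copy of $\mathbf G$. The map $\X\mapsto(\sqrt s\,\X+\mathbf G')/\sqrt{1+s}$ sends $Q_\infty$ to $Q_s$ and preserves $Q_0$. Thus $\mathrm{TV}(Q_s,Q_0)\le\mathrm{TV}(Q_\infty,Q_0)$.

Both $Q_\infty$ and $Q_0$ are invariant under right rotations, so their distance equals that between the laws of $\X\X^\T$. These are $n\times n$ Wishart laws with $r-1$ and $r$ degrees of freedom. Their density ratio is proportional to $\det(\X\X^\T)^{-1/2}$. Under $Q_0$, the determinant is a product of independent $\chi^2_\nu$ variables with $\nu=r-n+1,\dots,r$. We have $\EE(\chi^2_\nu)^{-1}=1/(\nu-2)$, and $\EE(\chi^2_\nu)^{-1/2}\ge\nu^{-1/2}$ by Jensen's inequality. So the chi-square divergence $\Delta$ of the two Wishart laws satisfies
\[
1+\Delta\le\prod_{\nu=r-n+1}^r\frac\nu{\nu-2}=\frac{r(r-1)}{(r-n)(r-n-1)}<1.6.
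\]
Then $\mathrm{TV}(Q_\infty,Q_0)\le\sqrt\Delta/2<0.4$, a contradiction.
\end{proof}

\section{Preliminary Lemmas}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{S.\arabic{lemma}}

The following facts are standard. The Wishart distributions used above are in \citet[Section 3.2]{muirhead}.

\begin{lemma}[Gaussian Measures]\label{lem:gauss}
Let $\bm g$ be a standard normal vector, and let $A$ be a Borel set.
\begin{enumerate}[label=(\alph*)]
\item \citep{sidak} A centered Gaussian vector satisfies $\PP(|G_j|\le s_j\text{ for all }j)\ge\prod_j\PP(|G_j|\le s_j)$.
\item (Isoperimetry; \citealp[Section 1.1]{lt}) If $\PP(\bm g\in A)\ge\bPhi(v)$ with $v\ge0$, then $\PP(\mathrm{dist}(\bm g,A)\ge w+v)\le\bPhi(w)$ for $w>0$.
\item (Neyman--Pearson) If $\PP(\bm g+\bm\mu\in A)\ge\bPhi(v)$, then $\PP(\bm g\in A)\ge\bPhi(v+\|\bm\mu\|)$.
\item For $x,u\ge0$, $\bPhi(x+u)\le e^{-u^2/2}\bPhi(x)$. In particular, $2\bPhi(u)\le e^{-u^2/2}$.
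\end{enumerate}
\end{lemma}

\begin{lemma}[Quadratic Forms]\label{lem:quad}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item (Chernoff) Both $\PP(\chi^2_\nu\le x\nu)$ for $0<x<1$ and $\PP(\chi^2_\nu\ge x\nu)$ for $x>1$ are at most $(xe^{1-x})^{\nu/2}$.
\item (\citealp[Lemma 1]{lm}, and polarization) Let $(g_l,g'_l)$, $l\le r$, be i.i.d.\ centered normal pairs with standard deviations $s$ and $s'$. With probability at least $1-4e^{-x}$,
\[
\Big|\sum_l(g_lg'_l-\EE g_lg'_l)\Big|\le4ss'(\sqrt{rx}+x).
\]
\item \citep[Theorem II.13]{ds} For $r\le m$, the smallest singular value of a standard Gaussian $m\times r$ matrix is below $\sqrt m-\sqrt r-x$ with probability at most $e^{-x^2/2}$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Tools for the Lower Bounds]\label{lem:misc}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item \citep[Theorem 1.5]{tropp} Let a $q\times q$ matrix $\bH$ have independent uniform signs on a fixed support, with at most $d'$ entries in each row and column. Then $\PP(\|\bH\|\ge x)\le2qe^{-x^2/(2d')}$.
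\item (Sudakov--Fernique inequality and Gaussian concentration; \citealp[Chapter 3]{lt}) Let $M\to\infty$ jointly centered Gaussian variables have variances $1+o(1)$ and covariances $o(1)$, uniformly. Their maximum is at least $(1-o(1))\sqrt{2\log M}$ with probability tending to one.
\item (Fano) Let $M\ge3$ laws each have Kullback--Leibler divergence at most $\Delta$ from a common law. If $n$ observations identify each of them with probability at least $3/4$, then $n\Delta\ge\frac34\log M-\log2\ge\frac1{10}\log M$.
\end{enumerate}
\end{lemma}

\end{document}
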